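\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gra}{graph}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A complete family index for periodic Hamiltonian systems and bifurcation}
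\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf Mathematics Subject Classification: Primary 58J20; Secondary 37J20, 58E07, 19K56, 19J10}}
\footnotetext[2]{Keywords: Hamiltonian systems, index bundle, Conley--Zehnder index, higher torsion, multiparameter bifurcation}

\begin{abstract}
We lift Waterstraat's family index theorem for linear periodic Hamiltonian systems to real $K$-theory, and show that the lifted index classifies nondegenerate families. For $n$ degrees of freedom it is a $(2n-2)$-connected map to $\Z\times BO$, and this number is optimal. By means of higher Reidemeister torsion we then prove that, on a parameter disc of any dimension, every non-trivial index forces bifurcation of periodic solutions. This includes indices in the kernel of the $J$-homomorphism. A converse holds in a stable range.
\end{abstract}

\section{Introduction}
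Let $(X,Y)$ be a pair of compact Hausdorff spaces, let $J$ be the standard symplectic matrix on $\R^{2n}$, and put $S^1=\R/2\pi\Z$. We study the systems
\begin{equation}\label{nonlin}
Ju'(t)+\nabla_u\cH(\lambda,t,u(t))=0,\qquad u(0)=u(2\pi),\qquad\lambda\in X.
\end{equation}
The function $\cH:X\times S^1\times\R^{2n}\to\R$ and its first two derivatives in $u$ are assumed to be continuous. These derivatives are to grow at most polynomially in $u$, and $\nabla_u\cH(\lambda,t,0)=0$. With $S_\lambda(t)=D^2_u\cH(\lambda,t,0)$, the linearisation at the trivial solution is
\begin{equation}\label{lin}
Ju'(t)+S_\lambda(t)u(t)=0,\qquad u(0)=u(2\pi).
\end{equation}
We call $S_\lambda$ \emph{nondegenerate} if \eqref{lin} has only the zero solution, and we call \eqref{nonlin} \emph{admissible} if this holds for all $\lambda\in Y$.

Waterstraat \cite{Wat} assigned three classes in complex $K$-theory to an admissible family. They come from the Hessians of the action functional, from the differential operators in \eqref{lin}, and from the monodromy matrices. His main theorem is that they coincide, and we write $\mu(\cH)\in K^{-1}(X,Y)$ for their common value. The bifurcation theorem in \cite{Wat} uses only the restriction of $\mu(\cH)$ to paths, which is the spectral flow. This leaves two questions. How much of the linear family does the index remember? What do its higher components imply for \eqref{nonlin}?

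To answer the first question, we lift the three classes to $KO(Y)$, prove that the lifts agree, and show that their common value $\nu$ is a \emph{complete} invariant. For a CW complex $Y$ of dimension at most $2n-3$, it is a bijection from the homotopy classes of nondegenerate families over $Y$ to $KO(Y)$. For $n\geq2$ and $Y=S^{2n-2}$ it already fails to separate infinitely many classes. We also give a finite dimensional model for the space of nondegenerate systems, which is valid beyond this range.

To answer the second, we show that there is bifurcation whenever $\mu(\cH)$ has non-zero rational Chern character, and we bound the dimension of the bifurcation set from below. If $X$ is a disc and $Y$ its boundary, then every non-constant $\nu$ forces bifurcation.

Let us compare this with earlier work. When $Y$ is a point, the classification is the one by the Conley--Zehnder index \cite{CZ,SZ}. The link between family indices and Maslov classes in real $K$-theory is well established: see Nicolaescu \cite{Nic} for Dirac operators, and Giroux \cite{Gir} and Latour \cite{Lat} for generating forms. Skiba, Strzelecki and Waterstraat \cite{SSW} recently obtained an index formula in relative $KO$-theory for first-order systems on the line. Thus it is not surprising that a real index exists. What is new, to our knowledge, is its completeness in an optimal range for each fixed $n$.

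The known multiparameter bifurcation criteria of this kind use the spectral flow along paths \cite{PW,Wat}, or the image of an index bundle under the $J$-homomorphism \cite{Pej,SW}. The Conley index over a parameter space \cite{Bar} is likewise an invariant of fibre homotopy type. All of these can vanish for indices of infinite order (see Section \ref{sec:spheres}). To go further we use the smooth structure of the sublevel sets of the action. That such families of manifolds remember Pontryagin classes is a discovery of Waldhausen \cite{Wal} and B\"okstedt \cite{Bok}. It has been applied to Lagrangian submanifolds in \cite{EG,ACGK,AIS}, and we use it in the form of Igusa's higher torsion \cite{Igu}. We do not know of an earlier application to bifurcation.

The paper is organised as follows. Section \ref{sec:bundle} contains two constructions of classes in $KO(Y)$. In Section \ref{sec:index} we define the indices and state the index theorem, and Section \ref{sec:spheres} specialises it to spheres. The bifurcation theorems are stated in Section \ref{sec:bif}. All proofs are collected in Section \ref{sec:proofs}, and the appendix states what we need about higher torsion.

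\section{On the index bundle}\label{sec:bundle}
A map is called \emph{$c$-connected} if its homotopy fibres are $(c-1)$-connected. Direct limits are understood as mapping telescopes. The spaces in Sections \ref{sec:paths} and \ref{sec:index} have the homotopy type of CW complexes, so weak equivalences between them are homotopy equivalences. For a selfadjoint operator $T$ we let $\chi_-(T)$ be the spectral projection for $(-\infty,0)$, and $V^-(T)$ its image.

\subsection{Families of projections}
Let $P$ be an orthogonal projection in a real Hilbert space. Let $\{P_\lambda\}_{\lambda\in Y}$ be a norm continuous family of orthogonal projections such that each $P_\lambda-P$ is compact. Then $P:\im P_\lambda\to\im P$ is a Fredholm morphism of Hilbert bundles. We denote its index bundle by
\[\ind(P_\lambda,P)\in KO(Y).\]
This class is homotopy invariant and additive under direct sums. If $\im P_\lambda=V_\lambda\oplus\im P$, it is the class of the vector bundle $V$.

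\subsection{Families of Lagrangian paths}\label{sec:paths}
Let $\Lambda_n\cong U(2n)/O(2n)$ be the Lagrangian Grassmannian of $\R^{2n}\oplus\R^{2n}$ with the form given by $(-J)\oplus J$. Let $\Lambda_n^*$ be the affine space of Lagrangians transverse to the diagonal $\Delta$. We write $\cP_n$ for the space of paths $[0,2\pi]\to\Lambda_n$ which start at $\Delta$ and end in $\Lambda^*_n$. Thus $\cP_n\simeq\Omega\Lambda_n$.

Let $G_n=\bigsqcup_p\Gr_p(\R^{2n})$ be the space of symmetric matrices $\sigma$ with $\sigma^2=I$, and define
\[\beta:G_n\to\cP_n,\qquad\beta(\sigma)(t)=\gra(e^{tJ\sigma/2}).\]
As $J\sigma$ is orthogonal, $\beta(\sigma)(t)\in\Lambda_n^*$ for $0<t\leq2\pi$. We increase $n$ by taking direct sums with $\sigma_\circ=\operatorname{diag}(1,-1)$ and $\beta(\sigma_\circ)$, respectively. Then $G_\infty=\Z\times BO$, with universal class $[V^-(\sigma)]-n$ on $G_n$. The map $\cP_n\to\cP_\infty$ is $(2n-1)$-connected.

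In the symplectic coordinates $a=(x+x')/2$, $y=-J(x'-x)$ we have $\Delta=\{y=0\}$. For small $t$, the space $\beta(\sigma)(t)$ is the graph of a symmetric matrix $t\sigma/2+O(t^3)$. Shorten the path, remove the error term linearly and lengthen it again. This deforms $\beta(\sigma)$, compatibly with direct sums, into the minimal geodesic
\[\theta\mapsto\{(\cos\theta\,a,\ \sin\theta\,\sigma a):a\in\R^{2n}\},\qquad0\leq\theta\leq\pi/2.\]
By Bott periodicity \cite[\S24]{Mil}, the inclusion of these geodesics is a homotopy equivalence in the limit. Hence so is
\begin{equation}\label{bott}
\beta:\Z\times BO=G_\infty\longrightarrow\cP_\infty.
\end{equation}
Every family $\ell:Y\to\cP_n$ therefore has a Maslov class $\beta^{-1}\ell\in[Y,\Z\times BO]=KO(Y)$.

\section{The index theorem for Hamiltonian systems}\label{sec:index}
Let $\cS_n$ be the Banach space of continuous loops of symmetric $2n\times2n$ matrices, and let $\cS_n^*$ be the open subset of nondegenerate loops. For $S\in\cS_n$ let $\cA_Su=Ju'+Su$. This is a selfadjoint operator in $L^2(S^1,\R^{2n})$ with compact resolvent. On $E=H^{1/2}(S^1,\R^{2n})$, normed as in \cite{Wat}, its quadratic form is represented by
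\[L_S=P_+-P_-+K_S.\]
Here $P_\pm$ project onto the positive and negative spaces of $J\frac{d}{dt}$, and $K_S$ is the compact operator given by $\langle K_Su,v\rangle_E=\int_0^{2\pi}\langle Su,v\rangle\,dt$. Both $\cA_S$ and $L_S$ are invertible exactly for $S\in\cS_n^*$. The formula
\[\chi_-(T)-\chi_-(T')=\frac1{2\pi}\int_\R(T+is)^{-1}(T-T')(T'+is)^{-1}\,ds\]
shows that $\chi_-(L_S)$ and $\chi_-(\cA_S)$ depend continuously on $S\in\cS_n^*$, and that they change by compact operators.

Let $\Psi_S$ be the fundamental solution of $Ju'+Su=0$, and let $M_S=\Psi_S(2\pi)$. Then $S$ is nondegenerate if and only if $M_S$ lies in
\[\Sp^*(2n)=\{M\in\Sp(2n,\R):\det(M-I)\neq0\}.\]
So $\gamma(S)=\gra\Psi_S$ defines a map $\gamma:\cS_n^*\to\cP_n$.

\begin{defi}
The \textbf{real Morse index}, \textbf{real spectral index} and \textbf{real monodromy index} of a family $S:Y\to\cS_n^*$ are the following elements of $KO(Y)$:
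\begin{align*}
\nu_{Morse}(S)&=\ind\big(\chi_-(L_{S_\lambda}),\chi_-(L_{I/2})\big)-n,\\
\nu_{spec}(S)&=\ind\big(\chi_-(\cA_{S_\lambda}),\chi_-(\cA_{I/2})\big)-n,\\
\nu_{mon}(S)&=\beta^{-1}(\gamma\circ S).
\end{align*}
\end{defi}

To \emph{stabilise} a family is to add copies of the autonomous system $S_\circ=\sigma_\circ/2\in\cS_1^*$. We let $\delta$ denote the connecting homomorphism of the pair $(X,Y)$. Our main result is the following.

\begin{theorem}\label{main}
Let $Y$ be a compact Hausdorff space and $n\geq1$.
\begin{enumerate}
\item[i)] For every family $S:Y\to\cS_n^*$,
\[\nu_{Morse}(S)=\nu_{spec}(S)=\nu_{mon}(S)=:\nu(S)\in KO(Y).\]
If $S$ is the linearisation of an admissible family \eqref{nonlin}, then, up to a universal sign,
\[\mu(\cH)=\delta(\nu(S)\otimes\C)\in K^1(X,Y)\cong K^{-1}(X,Y).\]
\item[ii)] Two families have the same index if and only if they are homotopic through nondegenerate families after stabilisation. Every element of $KO(Y)$ is an index for large $n$.
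\item[iii)] The map $\nu=\beta^{-1}\gamma:\cS_n^*\to\Z\times BO$ is $(2n-2)$-connected. So for a finite CW complex $Y$, the map $\nu:[Y,\cS_n^*]\to KO(Y)$ is bijective if $\dim Y\leq2n-3$, and surjective if $\dim Y\leq2n-2$.
\item[iv)] The map $\nu$ is not $(2n-1)$-connected. For $n\geq2$ there are infinitely many pairwise non-homotopic families $S^{2n-2}\to\cS_n^*$ with the same constant index.
\end{enumerate}
\end{theorem}

\begin{cor}
Let $(X,Y)$ be a finite CW pair with $\dim X\leq2n-2$, and let $S:(X,Y)\to(\cS_n,\cS_n^*)$. Then $S$ is homotopic relative to $Y$ to an everywhere nondegenerate family if and only if $\delta\nu(S|_Y)=0$ in $KO^1(X,Y)$. For $n\geq2$ this is false for $(D^{2n-1},S^{2n-2})$.
\end{cor}

Indeed, $\delta\nu=0$ means that $\nu$ extends over $X$. By iii), $S|_Y$ then extends to a map $X\to\cS_n^*$, and $\cS_n$ is convex. The converse is clear, and the last assertion follows from iv).

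Theorem \ref{main} rests on a description of $\cS_n^*$ which holds in all dimensions. Let
\[Z_n=\{g\in O(2n):\ \im(g-I)\text{ is isotropic}\}.\]
For $g\in Z_n$ put $\Xi(g)=-g-Jg^TJ$ and $\kappa(g)=(\Xi(g)+I)(\Xi(g)-I)^{-1}$.

\begin{theorem}\label{model}
The map $\kappa:Z_n\to\Sp^*(2n)$ is well defined and a homotopy equivalence. The map $S\mapsto\Psi_S$ is a homotopy equivalence from $\cS_n^*$ to the homotopy fibre of the inclusion $\Sp^*(2n)\to\Sp(2n,\R)$. Hence $\cS_n^*$ is equivalent to the homotopy fibre of $\kappa:Z_n\to\Sp(2n,\R)$.
\end{theorem}

\section{The special case of spheres}\label{sec:spheres}
Let $(X,Y)=(D^k,S^{k-1})$, and write $\tilde\nu$ for the class of $\nu$ modulo constants. It lies in
\[\widetilde{KO}(S^{k-1})\cong\begin{cases}\Z,&k\equiv1\bmod4,\\ \Z/2,&k\equiv2,3\bmod8,\\0,&\text{otherwise.}\end{cases}\]
For $k=1$ it is the spectral flow up to sign. For $2\leq k\leq2n-2$, Theorem \ref{main} identifies these groups with $\pi_{k-1}(\cS^*_n)$ at every base point. Since $K^{-1}(D^k,S^{k-1})$ is torsion free, $\mu(\cH)$ misses all the groups $\Z/2$.

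For examples, let $\mathbb K$ be $\R$, $\C$ or $\mathbb H$. Put $n=\dim_\R\mathbb K$ and $k=n+1$. For an integer $r\geq1$ consider the autonomous systems
\begin{equation}\label{example}
S_\lambda=\frac14\begin{pmatrix}a&\bar z^{\,r}\\ z^r&-a\end{pmatrix}\quad\text{on }\mathbb K^2=\R^{2n},\qquad\lambda=(a,z)\in D^k\subset\R\times\mathbb K.
\end{equation}
They are degenerate only at $\lambda=0$, and $\nu=[V^-(S_\lambda)]-n$ by the computation in Part III of Section \ref{proof:main}. For $r=1$ this is the Hopf bundle, so $\tilde\nu$ is a generator. If $\mathbb K=\R$ or $\C$, then $\mu(\cH)=0$ nevertheless.

If $\mathbb K=\mathbb H$, then $\tilde\nu$ is $r$ times a generator of $\widetilde{KO}(S^4)\cong\Z$. The spectral flow vanishes on every path with nondegenerate ends. The ordinary index bundle lies in $KO(D^5,S^4)=0$. If $24$ divides $r$, the stable spherical fibration of $\nu$ is trivial too. Yet Theorem \ref{disc} shows that $0$ is a bifurcation point for every $r$ and every $\cH$ with linearisation \eqref{example}.

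\section{Bifurcation}\label{sec:bif}
Let $B(\cH)\subset X$ be the set of \emph{bifurcation points}, that is, of those $\lambda$ for which $(\lambda,0)$ lies in the closure of the set of non-trivial solutions of \eqref{nonlin} in $X\times E$. It is closed. By the implicit function theorem it contains only degenerate parameters. We put
\[\ph_j(\nu)=\ch_{2j}(\nu\otimes\C)\in H^{4j}(Y;\Q),\qquad j\geq0,\]
in singular cohomology.

\begin{theorem}\label{bif}
Let \eqref{nonlin} be admissible, and suppose that $\delta\ph_j(\nu)\neq0$ in $H^{4j+1}(X,Y;\Q)$ for some $j$. For a finite CW pair this means that $\mu(\cH)$ has infinite order. Then $B(\cH)\neq\emptyset$. If moreover $X$ is an oriented $m$-manifold with $\partial X\subset Y$, then $\check H^{m-4j-1}(B(\cH);\Q)\neq0$, and so
\[\dim B(\cH)\geq m-4j-1.\]
\end{theorem}

The case $j=0$ is the spectral flow criterion of \cite{PW,Wat}.

On discs the whole index is an obstruction, and there is a converse. To state it, let $U\subset E$ be a finite dimensional subspace, and write $L_S=\left(\begin{smallmatrix}a&b\\b^*&d\end{smallmatrix}\right)$ on $U\oplus U^\perp$. If $d$ is invertible, we call
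\[R_U(S)=a-bd^{-1}b^*\]
the \emph{reduced form} of $S$ on $U$. It is invertible if and only if $S$ is nondegenerate.

\begin{theorem}\label{disc}
Let $(X,Y)=(D^k,S^{k-1})$.
\begin{enumerate}
\item[i)] If \eqref{nonlin} is admissible and $\tilde\nu\neq0$, then $B(\cH)\neq\emptyset$.
\item[ii)] Let $k\geq2$, and let $S:D^k\to\cS_n$ be degenerate only at $0$. Suppose that for small $\lambda\neq0$ the reduced form of $S_\lambda$ on $\ker L_{S_0}$ has $p\geq k$ negative and $q\geq k$ positive eigenvalues. Then $0$ is a bifurcation point for every $\cH$ with linearisation $S$ if and only if $\tilde\nu\neq0$.
\end{enumerate}
\end{theorem}

Part ii) is a multiparameter counterpart of a theorem of Alexander and Fitzpatrick \cite{AF} on paths of abstract functionals.

\begin{rem}
We do not know whether $\delta\nu\neq0$ in $KO^1(X,Y)$ forces bifurcation for every finite CW pair. The two theorems settle all classes of infinite order and all classes on discs. Torsion classes on general pairs remain open.
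\end{rem}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{model}}

\subsubsection*{Step 1}
Let $\mathfrak h$ be the space of Hamiltonian matrices without the eigenvalue $1$. The Cayley transform $\Xi\mapsto(\Xi+I)(\Xi-I)^{-1}$ is a homeomorphism $\mathfrak h\to\Sp^*(2n)$.

Let $\mathcal N_n$ be the space of real normal $2n\times2n$ matrices $C$ with isotropic image whose non-zero eigenvalues lie in $\{\re z>0\}\setminus\{1\}$. For such $C$, the matrix $g=I-C$ is normal and invertible, and its eigenvalues other than $1$ satisfy $\re z<1$. The homotopy $g(g^Tg)^{-s/2}$, $0\leq s\leq1$, preserves these properties and does not enlarge $\im(I-g)$. So $g\mapsto I-g$ embeds $Z_n$ in $\mathcal N_n$ as a deformation retract.

If $C\in\mathcal N_n$ has image $V$, then $C$ and $C^T$ vanish on $V^\perp\supset JV$. The Hamiltonian matrix
\[\varphi(C)=C+JC^TJ\]
therefore equals $C$ on $V$, is conjugate to $-C^T|_V$ on $JV$, and vanishes on $(V\oplus JV)^\perp$. Hence $\varphi$ maps $\mathcal N_n$ to $\mathfrak h$. Since $\varphi(I-g)=\Xi(g)$, the first assertion follows once we know that $\varphi$ is a weak equivalence.

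\subsubsection*{Step 2}
For a non-empty finite set $A=\{a_1<\dots<a_r\}\subset(0,1)$, let $U_A\subset\mathfrak h$ consist of the matrices having no eigenvalue with real part in $A$. These open sets cover $\mathfrak h$, and $U_A\cap U_{A'}=U_{A\cup A'}$. By \cite[Cor.~4K.2]{Hat} it suffices to prove that each map $\varphi^{-1}(U_A)\to U_A$ is a weak equivalence.

Put $a_{r+1}=\infty$ and
\[\Omega_0=\{|\re z|<a_1\},\qquad\Omega_i=\{a_i<\re z<a_{i+1}\},\quad1\leq i\leq r.\]
For $\Xi\in U_A$ let $V_0$ and $V_i^\pm$ be the real generalised eigenspaces for $\Omega_0$ and $\pm\Omega_i$. The spaces $V_i^+$ and $V_i^-$ are isotropic and dual to each other, and
\[\R^{2n}=V_0\oplus\bigoplus_{i\geq1}(V_i^+\oplus V_i^-)\]
is a symplectically orthogonal decomposition. The numbers $k_i=\dim V_i^+$ and $2l=\dim V_0$ are locally constant, and we fix them. The symplectic group acts transitively on such decompositions, with stabiliser $\Gamma=\Sp(2l,\R)\times\prod\GL(k_i,\R)$. So the corresponding part of $U_A$ is
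\[\Sp(2n,\R)\times_\Gamma(T_0\times\dots\times T_r).\]
Here $T_0$ consists of the Hamiltonian matrices on $\R^{2l}$ with spectrum in $\Omega_0$. For $i\geq1$, the set $T_i$ consists of the real $k_i\times k_i$ matrices with spectrum in $\Omega_i\setminus\{1\}$.

If $\Xi=\varphi(C)$, then the $V_i^+$ are mutually orthogonal spectral subspaces of $C$, and $V_i^-=JV_i^+$. Moreover, $C$ restricts to $V_0$. So the preimage of this part is
\[U(n)\times_{\Gamma'}(T_0'\times\dots\times T_r'),\qquad\Gamma'=U(l)\times\prod O(k_i).\]
Here $T_0'$ consists of the elements of $\mathcal N_l$ with spectrum in $\Omega_0$, and $T_i'$ consists of the normal matrices in $T_i$ for $i\geq1$.

Thus $\varphi$ is a map of fibre bundles over $U(n)/\Gamma'\to\Sp(2n,\R)/\Gamma$. The map of bases is a weak equivalence, since $U(n)$ and $\Gamma'$ are maximal compact subgroups. We compare the fibres factor by factor.
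\begin{itemize}
\item $T_0$ and $T_0'$ contract to $0$ by scaling.
\item For $0<i<r$, both $T_i$ and $T_i'$ contract linearly to a real scalar matrix.
\item The map $h\mapsto h-I$ identifies $T_r$ with a subset of $\GL(k_r,\R)$. This subset is preserved by multiplication with numbers in $(0,1]$, and it contains all sufficiently small invertible matrices. Its inclusion is therefore a weak equivalence. In the same way $T_r'$ is weakly equivalent to the space of invertible normal matrices. Polar decomposition retracts both that space and $\GL(k_r,\R)$ onto $O(k_r)$, so $T_r'\to T_r$ is a weak equivalence.
\end{itemize}
This proves the first assertion.

\subsubsection*{Step 3}
The map $S\mapsto\Psi_S$ identifies $\cS_n$ with the space of $C^1$ paths $\Psi$ in $\Sp(2n,\R)$ for which $\Psi(0)=I$ and $\Psi'\Psi^{-1}$ takes the same value at $0$ and $2\pi$. Choose a smooth function $\theta$ which is $0$ near $0$ and $1$ near $2\pi$. For $M'$ near $M$, the map
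\[\Psi(t)\longmapsto\Psi(t)\exp\big(\theta(t)\log(M^{-1}M')\big)\]
leaves $\Psi'\Psi^{-1}$ unchanged near the ends. It identifies the systems with monodromy $M$ with those with monodromy $M'$. Hence $S\mapsto M_S$ is a fibre bundle over the connected group $\Sp(2n,\R)$, and its total space is contractible. So $S\mapsto\Psi_S$ is a weak equivalence on each fibre from this bundle to the path fibration. Restricting to $\Sp^*(2n)$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{main}}\label{proof:main}
Fix $m>n$, and regard $Z_n$ as a subset of $O(2m)$.

\subsubsection*{Part I: The pair $(O(2m),Z_n)$}
We use the rank filtration of the orthogonal group, which is familiar from Miller's work \cite{Miller}. A superscript $-$ denotes the part where $\det=-1$.

\begin{lemma}\label{cells}
The pair $(O(2m),Z_n)$ is $(2n-2)$-connected. If $n\geq2$, then $\pi_{2n-1}(O(2m)^-,Z_n^-)$ is infinite.
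\end{lemma}

\begin{proof}
Let $Z^{(k)}=Z_n\cup\{g:\operatorname{rank}(g-I)\leq k\}$, so that $Z^{(0)}=Z_n$ and $Z^{(2m)}=O(2m)$. Write $\Gr_k=\Gr_k(\R^{2m})$, and let $\mathcal I_k\subset\Gr_k$ be the set of isotropic $k$-planes in $\R^{2n}$.

Let $D_k\to\Gr_k$ be the disc bundle whose fibre over $V$ consists of the skew-symmetric endomorphisms $\xi$ of $V$ with operator norm at most $\pi$. Its fibres have dimension $k(k-1)/2$. Consider
\[D_k\to Z^{(k)},\qquad(V,\xi)\mapsto(-e^\xi)\oplus I_{V^\perp}.\]
This map sends $D_k'=\partial D_k\cup D_k|_{\mathcal I_k}$ into $Z^{(k-1)}$. It sends $D_k\setminus D_k'$ bijectively onto $Z^{(k)}\setminus Z^{(k-1)}$, because an orthogonal map without the eigenvalue $-1$ has a unique skew logarithm of norm less than $\pi$. By compactness, $Z^{(k)}$ is obtained by attaching $D_k$ to $Z^{(k-1)}$ along $D_k'$. The image of $D_k$ has determinant $(-1)^k$.

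Let $1\leq k\leq n$. Orthonormal bases of isotropic planes are the same as unitary frames in $\C^n$. So the principal $O(k)$-bundle over $(\Gr_k,\mathcal I_k)$ is the pair of Stiefel manifolds $(V_k(\R^{2m}),V_k(\C^n))$. These manifolds are $(2m-k-1)$-connected and $2(n-k)$-connected, respectively. Hence $(\Gr_k,\mathcal I_k)$ is $(2(n-k)+1)$-connected. Up to homotopy, $\Gr_k$ is then built from $\mathcal I_k$ with cells of dimension at least $2(n-k)+2$. For $k>n$ this bound holds trivially. It follows that $Z^{(k)}$ is built from $Z^{(k-1)}$, up to homotopy, with cells of dimension at least
\begin{equation}\label{count}
2(n-k)+2+\frac{k(k-1)}2=2n-1+\frac{(k-2)(k-3)}2\ \geq\ 2n-1.
\end{equation}
This proves the first claim.

Now let $n\geq2$. Only odd $k$ contribute to $O(2m)^-$. The bound \eqref{count} is $2n$ for $k=1$, and at least $2n+2$ for $k\geq5$. The bundle $D_3$ is orientable. So the exact sequences of the filtration and the Thom isomorphism give
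\[H_{2n-1}(O(2m)^-,Z_n^-;\Z)\cong H_{2n-1}(D_3,D_3';\Z)\cong H_{2n-4}(\Gr_3,\mathcal I_3;\Z).\]
For $n=2$ we have $\mathcal I_3=\emptyset$, and this group is $\Z$. For $n\geq3$, the Serre spectral sequence over $BO(3)$ identifies it with the $\pi_0O(3)$-coinvariants of
\[H_{2n-4}(V_3(\R^{2m}),V_3(\C^n))\cong H_{2n-5}(V_3(\C^n))\cong\Z.\]
The action is trivial, since on $V_3(\C^n)$ it extends to the connected group $U(3)$. So the group is again $\Z$. By the relative Hurewicz theorem it is a quotient of $\pi_{2n-1}(O(2m)^-,Z_n^-)$.
\end{proof}

\subsubsection*{Part II: Assertions iii) and iv)}
Let $\cF_m$ be the space of injective linear maps $(x,x'):\R^{2m}\to\R^{2m}\oplus\R^{2m}$ with Lagrangian image. This is a principal $\GL(2m,\R)$-bundle over $\Lambda_m$. The preimage $\cF_m^*$ of $\Lambda_m^*$ is the set where $x'-x$ is invertible. We note three consequences:
\begin{itemize}
\item $\cP_m$ is equivalent to the homotopy fibre of $\cF_m^*\to\cF_m$ over $(I,I)$;
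\item $\cF_m\simeq U(2m)$, by orthonormalisation;
\item $(x,x')\mapsto x'-x$ is an equivalence $\cF_m^*\to\GL(2m,\R)$, as $\Lambda_m^*$ is contractible.
\end{itemize}
Put $e(M)=(I,M\oplus M_{S_\circ}\oplus\dots\oplus M_{S_\circ})\in\cF_m$. Lift the stabilisation of $\gamma(S)$ to the path of frames $(I,\Psi_S\oplus\Psi_{S_\circ}\oplus\dots\oplus\Psi_{S_\circ})$. By Theorem \ref{model} we obtain a map of homotopy fibre sequences
\[\xymatrix{
\cS_n^*\ar[r]\ar[d]_\gamma&\Sp^*(2n)\ar[r]\ar[d]^e&\Sp(2n,\R)\ar[d]^e\\
\cP_m\ar[r]&\cF_m^*\ar[r]&\cF_m.}\]
The homotopy fibres of the vertical maps form a fibre sequence $\Phi_1\to\Phi_2\to\Phi_3$. The right map is equivalent to the standard inclusion $U(n)\to U(2m)$. So $\Phi_3$ is $(2n-1)$-connected, and
\begin{equation}\label{fibres}
\pi_i(\Phi_1)\cong\pi_i(\Phi_2),\qquad i\leq2n-2.
\end{equation}

To identify the middle map, let $g\in Z_n$ and $C=I-g$. Since $CJC^TJ=0$, we have $I-\Xi(g)=g(I-JC^TJ)$, and therefore
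\[\kappa(g)-I=-2\,(I-JC^TJ)^{-1}g^{-1}.\]
The eigenvalues of $JC^TJ$ have non-positive real part, so $I-sJC^TJ$ is invertible for $0\leq s\leq1$. Thus $\kappa-I$ is homotopic to $g\mapsto-2g^{-1}$. Up to inversion and a translation in $\GL(2m,\R)$, the middle map is then equivalent to the inclusion $Z_n\to O(2m)$.

By Lemma \ref{cells} and \eqref{fibres}, the map $\gamma:\cS_n^*\to\cP_m$ is $(2n-2)$-connected. Since $\cP_m\to\cP_\infty$ is $(2n+1)$-connected, \eqref{bott} gives iii).

For $n\geq2$, choose a base point in $\cS_n^*$ whose monodromy lies in $\kappa(Z_n^-)$. Then $\pi_{2n-2}(\Phi_1)$ is infinite, by the same two results. In the exact sequence
\[\pi_{2n-1}(BO)\to\pi_{2n-2}(\Phi_1)\to\pi_{2n-2}(\cS_n^*)\to\pi_{2n-2}(BO)\]
the first group is finite. So the last map has infinite kernel. By iii), $\pi_1(\cS_n^*)\cong\Z/2$, and hence this kernel contains infinitely many free homotopy classes.

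For $n=1$, the point $I$ is isolated in $Z_1$ and $\Sp(2,\R)\simeq S^1$. So $\cS_1^*$ has weakly contractible components, whereas $\pi_1(BO)\neq0$. This proves iv).

\subsubsection*{Part III: Assertions i) and ii)}
By iii), the map $\gamma:\cS_\infty^*\to\cP_\infty$ is a homotopy equivalence. Together with \eqref{bott} this proves ii) for $\nu_{mon}$. Since $\beta(\sigma)=\gamma(\sigma/2)$, it also gives a normal form. After stabilisation, every family over $Y$ is homotopic to an autonomous family $\sigma/2$ with $\sigma:Y\to G_m$ for some $m$, and then
\[\nu_{mon}=[V^-(\sigma)]-m.\]

Let $S$ be an autonomous family of invertible $2m\times2m$ matrices with $\|S\|\leq1/2$. The operators $L_S$ and $\cA_S$ preserve the constant loops, where they act as $S$. On the orthogonal complement they remain invertible while $S$ is deformed linearly to $I/2$. Hence
\[\nu_{Morse}(S)=\nu_{spec}(S)=[V^-(S)]-m.\]
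In particular both indices vanish for $S_\circ$. They are additive and homotopy invariant, so the normal form shows that they always equal $\nu_{mon}$.

It remains to compute $\mu(\cH)$. By definition it is the index bundle over $(X,Y)\times\R$ of the complexified operators $\cA_{S_\lambda}+is$. It is unchanged by stabilisation. It depends only on the homotopy class of $S|_Y$, because $\cS_n$ is a Banach space and homotopies into it extend from $Y$ to $X$. So we may assume that $S_\lambda=\frac12I-\Pi_\lambda$ is autonomous, where $0\leq\Pi_\lambda\leq I$ on $X$ and $\Pi_\lambda=\chi_-(\sigma_\lambda)$ on $Y$. Splitting off the constant loops again, we get
\[\mu(\cH)=\big[\C^{2m},\ \C^{2m},\ \tfrac12I-\Pi_\lambda+is\big]\in K(X\times\R,Y\times\R).\]
Up to sign, this is the usual formula for the connecting homomorphism applied to $[V^-(\sigma)\otimes\C]$. As $\delta$ annihilates constants, i) follows.\qed

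\subsection{Proof of Theorem \ref{bif} and of Theorem \ref{disc} i)}

\subsubsection*{Step 1: Reduction to finite dimensions}
\begin{lemma}\label{schur}
Let $S:Y\to\cS_n^*$, and write $L_{S_\lambda}=\left(\begin{smallmatrix}a_\lambda&b_\lambda\\b_\lambda^*&d_\lambda\end{smallmatrix}\right)$ on $U\oplus U^\perp$. Suppose that there is an invertible selfadjoint operator $d$ such that all $d_\lambda-d$ are compact and of norm less than $\|d^{-1}\|^{-1}$. Then $\nu(S)-[V^-(R_U(S_\lambda))]$ is constant.
\end{lemma}

\begin{proof}
With $T_s=\left(\begin{smallmatrix}I&0\\ s\,d_\lambda^{-1}b_\lambda^*&I\end{smallmatrix}\right)$ we have $L_{S_\lambda}=T_1^*(R_U(S_\lambda)\oplus d_\lambda)T_1$. Let $s$ decrease to $0$, and then deform $d_\lambda$ linearly to $d$. This homotopy consists of invertible compact selfadjoint perturbations of $L_{I/2}$, so it preserves the index bundle defining $\nu_{Morse}$.
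\end{proof}

Let $\Sigma$ be a compact connected smooth manifold with $\partial\Sigma\neq\emptyset$. Pull back \eqref{nonlin} by a map
\[(\Sigma,\partial\Sigma)\to(X\setminus B(\cH),Y).\]
The new family has no bifurcation points. Its solutions are the critical points of the action functionals
\[\psi_\lambda(u)=\tfrac12\langle(P_+-P_-)u,u\rangle_E+\int_0^{2\pi}\cH(\lambda,t,u(t))\,dt.\]
These are $C^2$, their derivatives are jointly continuous, and their Hessians at $0$ are the $L_{S_\lambda}$ (see \cite{Wat}).

Let $U$ be the space of trigonometric polynomials up to a degree so large that $K_{S_\lambda}$ has norm at most $1/2$ on $U^\perp$ for all $\lambda\in\Sigma$. By the implicit function theorem, the $U^\perp$-component of $\nabla\psi_\lambda(x+v)=0$ has a unique small solution $v=v_\lambda(x)\in U^\perp$ for $x\in U$ with $|x|\leq r$, if $r$ is small. The functions
\[f_\lambda(x)=\psi_\lambda(x+v_\lambda(x))-\psi_\lambda(0)\]
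have gradient equal to the $U$-component of $\nabla\psi_\lambda(x+v_\lambda(x))$. So they form a continuous family in $C^2$, and $D^2f_\lambda(0)=R_U(S_\lambda)$.

Since $\Sigma$ is compact and there is no bifurcation, we can shrink $r$ so that $0$ is the only critical point of every $f_\lambda$. By Lemma \ref{schur}, the bundle $\xi=V^-(D^2f_\lambda(0))$ over $\partial\Sigma$ represents $\nu$ up to a constant.

\subsubsection*{Step 2: A bundle of cobordisms}
The local sublevel sets of the $f_\lambda$ need not form a fibre bundle. We get around this by a variant of the doubling construction in \cite{ACGK}, which goes back to Guillermou.

Let $\hat U=U\cup\{\infty\}$, a sphere. Cut off $f_\lambda$ outside $\{|x|\leq3r/4\}$, so that it is defined on $\hat U$. Choose a smooth function $\vartheta:\hat U\to[-1,1]$ which is $-1$ for $|x|\leq r/4$ and $1$ for $|x|\geq r/2$. For $\varepsilon>0$ set
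\[F_\lambda:\hat U\times\R\to\R,\qquad F_\lambda(x,w)=f_\lambda(x)+w^3+\varepsilon\,\vartheta(x)\,w.\]
Its critical points satisfy
\[3w^2=-\varepsilon\vartheta(x),\qquad df_\lambda(x)=-\varepsilon w\,d\vartheta(x).\]
The first equation gives $|x|<r/2$ and $|w|\leq\sqrt{\varepsilon/3}$. On $\{r/4\leq|x|\leq r/2\}$ the norm of $df_\lambda$ has a positive lower bound independent of $\lambda$. So for small $\varepsilon$ the second equation gives $|x|<r/4$, and then $x=0$. Hence $F_\lambda$ has exactly two critical points $(0,\pm\sqrt{\varepsilon/3})$, with values $\mp\frac{2\varepsilon}3\sqrt{\varepsilon/3}$. At the one with negative value the Hessian is $D^2f_\lambda(0)\oplus(6w)$, where $w>0$.

Fix such an $\varepsilon$. Replace $f$ by a smooth function on $\Sigma\times\hat U$ which is fibrewise $C^2$-close to it, uniformly in $\lambda$. If the approximation is good enough, all critical points of $F_\lambda$ lie near the two points above, so $0$ remains a regular value. For $\lambda\in\partial\Sigma$ there is still exactly one critical point with negative value. It is nondegenerate, and its negative spaces form a bundle isomorphic to $\xi$.

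For large $c$ put
\[W=\{(\lambda,x,w):-c\leq F_\lambda(x,w)\leq0\},\qquad\partial_0W=\{F=-c\}.\]
By Ehresmann's theorem, $(W,\partial_0W)\to\Sigma$ is a smooth bundle of compact cobordisms. Its fibres are oriented as subsets of $\hat U\times\R$. The level $\partial_0W$ is a graph over $\Sigma\times\hat U$, hence a trivial bundle. Over $\partial\Sigma$, the function $F$ exhibits each fibre as a collar of $\partial_0W_\lambda$ with one handle attached. If this handle has index $p$, then
\begin{equation}\label{sphere}
W_\lambda/\partial_0W_\lambda\simeq S^p.
\end{equation}
As $\Sigma$ is connected, the rank $p$ of $\xi$ is the same on all of $\partial\Sigma$.

\subsubsection*{Step 3: Proof of Theorem \ref{bif}}
Suppose that $\Sigma$ is oriented and of dimension $4j+1$. We claim that
\begin{equation}\label{vanish}
\langle\ph_j(\nu),[\partial\Sigma]\rangle=0.
\end{equation}
For $j=0$ this is the constancy of $p$. Let $j\geq1$. By \eqref{sphere}, the group $\pi_1(\Sigma)$ acts on $H_*(W_\lambda,\partial_0W_\lambda;\Z)\cong\Z$ by signs. Passing to a double cover only doubles the left side of \eqref{vanish}, so we may assume that this action is trivial. Since $\partial_0W$ is a trivial bundle, $(W,\partial_0W)$ is then unipotent. By Theorem \ref{igusa}, the class
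\[\tau_{2j}(W,\partial_0W)\in H^{4j}(\Sigma;\R)\]
restricts on $\partial\Sigma$ to $\frac12(-1)^{j+p}\zeta(2j+1)\ph_j(\xi)$. A class which extends over $\Sigma$ vanishes on $[\partial\Sigma]$, and $\zeta(2j+1)\neq0$. This proves \eqref{vanish}.

By Thom's theorem \cite{CF}, the rational homology of a pair is spanned by images of fundamental classes of compact oriented manifolds with boundary. So \eqref{vanish} shows that $\delta\ph_j(\nu)$ vanishes on the image of $H_{4j+1}(X\setminus B(\cH),Y;\Q)$. If $\delta\ph_j(\nu)\neq0$, this image is a proper subspace of $H_{4j+1}(X,Y;\Q)$. The exact sequence of the triple gives
\[H_{4j+1}(X,X\setminus B(\cH);\Q)\neq0,\]
and so $B(\cH)\neq\emptyset$. In the manifold case, $B(\cH)$ is a compact subset of the interior. By duality the last group is $\check H^{m-4j-1}(B(\cH);\Q)$, which also gives the bound on the covering dimension.

Finally, Theorem \ref{main} i) gives $\ch\mu(\cH)=\pm\sum_j\delta\ph_j(\nu)$. On a finite CW pair the kernel of $\ch$ is the torsion subgroup, which justifies the reformulation in the theorem.\qed

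\subsubsection*{Step 4: Proof of Theorem \ref{disc} i)}
Assume that $B(\cH)=\emptyset$. If $k\equiv1\bmod4$, the Chern character detects $\tilde\nu$, so $\tilde\nu=0$ by Theorem \ref{bif}.

Let $k\equiv2,3\bmod8$, and take $\Sigma=D^k$ in Step 2. The bundle $(W,\partial_0W)$ is trivial. Over $S^{k-1}$, the cores of the handles define a fibrewise map from the fibrewise one-point compactification of $\xi$ to the fibrewise quotient of $W$ by $\partial_0W$. This map is a homotopy equivalence on each fibre. By \eqref{sphere} and Dold's theorem \cite{Dold}, the stable spherical fibration of $\xi$ is trivial. But the $J$-homomorphism is injective on $\widetilde{KO}(S^{k-1})\cong\Z/2$. For $k=2$ this is orientability, and otherwise it is due to Adams \cite[Thms.~1.1, 1.3]{Adams}. So $\tilde\nu=0$. For all other $k$ the group is zero.\qed

\subsection{Proof of Theorem \ref{disc} ii)}
By part i), it remains to construct $\cH$ without bifurcation points when $\tilde\nu=0$.

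\subsubsection*{Step 1: A deformation into nondegenerate systems}
Let $U=\ker L_{S_0}$ and $R=R_U$. The map $R$ is smooth near $S_0$, and $R(S_0)=0$. Its derivative at $S_0$ sends $\dot S$ to the form $\int_0^{2\pi}\langle\dot Su,v\rangle\,dt$ on $U$. A basis of $U$ consists of solutions of a linear differential equation, so it is linearly independent at every $t$. Hence this derivative is surjective, and $R$ is the first component of a chart $(R,R')$ of $\cS_n$ at $S_0$.

The invertible forms of signature $(p,q)$ retract onto $\Gr_p(\R^{p+q})$, whose map to $BO$ is $\min(p,q)$-connected. By Lemma \ref{schur} and $k\leq\min(p,q)$, the map $\lambda\mapsto R(S_\lambda)$ is null-homotopic in the invertible forms on small spheres around $0$.

Let $D=\{|\lambda|\leq\varepsilon\}$ with $\varepsilon$ small. The null-homotopy lets us extend $R(S_\lambda)$ from $(D\setminus\{0\})\times\{0\}$ to a family of invertible forms $\tilde R(\lambda,\rho)$ on $(D\times[0,\varepsilon])\setminus\{(0,0)\}$. Multiplying by a positive function, we arrange that
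\[\|\tilde R(\lambda,\rho)\|=\|R(S_\lambda)\|+\rho.\]
Then $\tilde R$ extends continuously to $(0,0)$. The point with coordinates $(\tilde R(\lambda,\rho),R'(S_\lambda))$ defines a continuous map $\tilde S:D\times[0,\varepsilon]\to\cS_n$. It satisfies $\tilde S(\lambda,0)=S_\lambda$ and is nondegenerate for $\rho>0$. By a fine partition of unity in $\rho$, we may assume that it is smooth in $\rho>0$.

\subsubsection*{Step 2: A slowly varying nonlinearity}
Put $c=1+\sup\|\tilde S\|$ and $T=2\pi c$. We choose a smooth non-increasing function $\rho:\R\to(0,\varepsilon]$ which equals $\varepsilon$ for $\tau\leq0$ and tends to $0$ as $\tau\to\infty$. Set $\hat S_\lambda(\tau)=\tilde S(\lambda,\rho(\tau))$.

On each interval $\varepsilon/(i+1)\leq\rho\leq\varepsilon/i$, the first two $\rho$-derivatives of $\tilde S$ and the $L^2$ operator norms of $\cA_{\tilde S}^{-1}$ are bounded uniformly in $\lambda\in D$. Let $\rho(\tau)$ spend time more than $T$ in each of these intervals, and let it move slowly enough in terms of the bounds for that interval and its neighbours. Then $\|\partial_\tau\hat S\|+\|\partial_\tau^2\hat S\|$ is at most $1$ and tends to $0$ uniformly as $\tau\to\infty$. Moreover,
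\begin{equation}\label{slow}
(T+1)\sup_{|\tau-\tau_0|\leq T}\|\partial_\tau\hat S_\lambda(\tau)\|<\big\|\cA^{-1}_{\hat S_\lambda(\tau_0)}\big\|^{-1},\qquad\lambda\in D,\ \tau_0\in\R.
\end{equation}

Define $\cH(\lambda,t,0)=0$ and
\[\cH(\lambda,t,u)=\tfrac12\big\langle\hat S_\lambda(-\log|u|)(t)\,u,u\big\rangle,\qquad u\neq0.\]
Then
\[|\nabla_u\cH-\hat Su|\leq\tfrac12\|\partial_\tau\hat S\|\,|u|,\qquad D_u^2\cH=\hat S+O\big(\|\partial_\tau\hat S\|+\|\partial^2_\tau\hat S\|\big).\]
So $\cH$ satisfies our standing assumptions, its linearisation is $S$, and $|\nabla_u\cH|\leq c|u|$.

Suppose that $u$ is a non-trivial periodic solution. By Gronwall's inequality it never vanishes, and $-\log|u(t)|$ stays within distance $T$ of $\tau_0=-\log|u(0)|$. The equation \eqref{nonlin} gives
\[\|\cA_{\hat S_\lambda(\tau_0)}u\|_{L^2}\leq(T+1)\sup_{|\tau-\tau_0|\leq T}\|\partial_\tau\hat S_\lambda(\tau)\|\;\|u\|_{L^2},\]
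which contradicts \eqref{slow}. Hence there are no non-trivial solutions for $\lambda\in D$.

Finally, multiply $\cH-\frac12\langle S_\lambda u,u\rangle$ by a cut-off function of $\lambda$ which is supported in $D$ and equals $1$ near $0$. This yields a family on $D^k$ with linearisation $S$ for which $0$ is not a bifurcation point. All other parameters are nondegenerate, so $B(\cH)=\emptyset$.\qed

\appendix
\section{Higher torsion}
Let $W\to\Sigma$ be a smooth bundle of compact oriented manifolds over a compact connected manifold. Let $\partial_0W$ be a subbundle consisting of boundary components of the fibres. The pair is \emph{unipotent} if the rational homology of the fibres of $W$ and of $\partial_0W$ is filtered by $\pi_1(\Sigma)$-submodules with trivial action on the quotients.

The following result on higher Franz--Reidemeister torsion is taken from \cite{Igu}. It is the formula for Morse bundles in \S6.2 there, with the constants from \S3.

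\begin{theorem}[Igusa]\label{igusa}
For $j\geq1$, unipotent pairs have characteristic classes
\[\tau_{2j}(W,\partial_0W)\in H^{4j}(\Sigma;\R)\]
which are natural under pull-back. Let $F:W\to[c_0,c_1]$ be a smooth function such that $F^{-1}(c_0)=\partial_0W$ and $F^{-1}(c_1)$ is the rest of the fibrewise boundary. Suppose that $F$ has exactly one critical point on each fibre, and that this point is interior and nondegenerate of index $p$. If $\xi\to\Sigma$ is the bundle of negative spaces of the Hessians, then
\[\tau_{2j}(W,\partial_0W)=\tfrac12(-1)^{j+p}\,\zeta(2j+1)\,\ch_{2j}(\xi\otimes\C).\]
\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{ACGK} M.~Abouzaid, S.~Courte, S.~Guillermou, T.~Kragh, \emph{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.
\bibitem{Adams} J.~F.~Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.
\bibitem{AF} J.~C.~Alexander, P.~M.~Fitzpatrick, \emph{Spectral flow is a complete invariant for detecting bifurcation of critical points}, Trans. Amer. Math. Soc. 368 (2016), 4439--4459.
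\bibitem{AIS} D.~\'Alvarez-Gavela, K.~Igusa, M.~Sullivan, \emph{Legendrian and Lagrangian higher torsion}, arXiv:2603.28007.
\bibitem{Bar} T.~Bartsch, \emph{The Conley index over a space}, Math. Z. 209 (1992), 167--177.
\bibitem{Bok} M.~B\"okstedt, \emph{The rational homotopy type of $\Omega Wh^{\mathrm{Diff}}(*)$}, Lecture Notes in Math. 1051, Springer, 1984, 25--37.
\bibitem{CZ} C.~Conley, E.~Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. 37 (1984), 207--253.
\bibitem{CF} P.~E.~Conner, E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
\bibitem{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.
\bibitem{EG} Y.~Eliashberg, M.~Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998), 27--118.
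\bibitem{Gir} E.~Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes}, C. R. Acad. Sci. Paris 311 (1990).
\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{Igu} K.~Igusa, \emph{Axioms for higher torsion invariants of smooth bundles}, J. Topol. 1 (2008), 159--186; section numbers refer to arXiv:math/0503250.
\bibitem{Lat} F.~Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 3--55.
\bibitem{Miller} H.~Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985), 411--419.
\bibitem{Mil} J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.
\bibitem{Nic} L.~I.~Nicolaescu, \emph{Generalized symplectic geometries and the index of families of elliptic problems}, Mem. Amer. Math. Soc. 128 (1997), no.~609.
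\bibitem{Pej} J.~Pejsachowicz, \emph{Bifurcation of Fredholm maps I. The index bundle and bifurcation}, Topol. Methods Nonlinear Anal. 38 (2011), 115--168.
\bibitem{PW} J.~Pejsachowicz, N.~Waterstraat, \emph{Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type}, J. Fixed Point Theory Appl. 13 (2013), 537--560.
\bibitem{SZ} D.~Salamon, E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.
\bibitem{SSW} R.~Skiba, D.~Strzelecki, N.~Waterstraat, \emph{An index theorem in relative $K$-theory for first-order systems}, arXiv:2603.20523.
\bibitem{SW} R.~Skiba, N.~Waterstraat, \emph{The index bundle for selfadjoint Fredholm operators and multiparameter bifurcation for Hamiltonian systems}, arXiv:2012.05691.
\bibitem{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces, a manifold approach}, CMS Conf. Proc. 2, Part 1 (1982), 141--184.
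\bibitem{Wat} N.~Waterstraat, \emph{A family index theorem for periodic Hamiltonian systems and bifurcation}, Calc. Var. Partial Differential Equations 52 (2015), 727--753; arXiv:1305.5679.
\end{thebibliography}

\end{document}
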